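\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Maximum exponent of regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponent of a primitive digraph is the smallest $\ell$ such that every vertex can be reached from every vertex by a walk of length exactly $\ell$. By a classical theorem of Wielandt, it is at most $(n-1)^2+1$ for a digraph on $n$ vertices. More than 25 years ago, Gregory and Shen conjectured that for $r$-regular digraphs the correct bound is $m^2+1$, where $m=\lfloor n/r\rfloor$.

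We disprove this conjecture for every $m\ge2$ and find the optimal bound for all sufficiently large $m$: it is $m^2+m$ for odd $m$ and $m^2+2$ for even $m$. For large $m$ we also determine exactly for which $n$ and $r$ the conjecture holds. In particular, it holds for every fixed $r$ and all large $n$.
\end{abstract}

\section{Introduction}

A cornerstone of the combinatorial theory of nonnegative matrices is the following theorem from 1950.

\begin{theorem}[Wielandt \cite{wielandt}]\label{thm:wielandt}
Every primitive digraph $G$ on $n\ge2$ vertices satisfies $\exp(G)\le(n-1)^2+1$.
\end{theorem}

A digraph is \emph{primitive} if, for some $\ell\ge1$, it has a walk of length exactly $\ell$ from $u$ to $v$ for all vertices $u$ and $v$. The least such $\ell$ is its \emph{exponent} $\exp(G)$. Equivalently, $\exp(G)$ is the first power at which the adjacency matrix has no zero entry. A digraph is \emph{$r$-regular} if all its outdegrees and indegrees equal $r$.

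Theorem~\ref{thm:wielandt} is tight, but it can be refined when more is known about $G$. For instance, Dulmage and Mendelsohn~\cite{dm} proved that $\exp(G)\le n+g(n-2)$, where $g$ is the length of a shortest cycle. Digraphs of large exponent are also closely related to slowly synchronizing automata, see~\cite{agv}. For regular digraphs, Gregory and Shen predicted that the role of $n$ is taken over by $n/r$.

\begin{conj}[Gregory, Shen, see \cite{shen,bf}]\label{con:GS}
Every primitive $r$-regular digraph $G$ on $n$ vertices satisfies $\exp(G)\le\lfloor n/r\rfloor^2+1$.
\end{conj}

Shen~\cite{shen} proved the conjecture for $r=2$. Bueno and Furtado~\cite{bf} verified it for $n=2r$ and $n=2r+1$, and gave digraphs attaining the bound when $r$ does not divide $n$. They conjectured that the maximum is smaller when $r$ divides $n$.

We show that Conjecture~\ref{con:GS} is false for every value of $\lfloor n/r\rfloor$ other than the trivial value $1$, and we find the bound that replaces it. This bound depends on parity. Let
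\[
E(m)=\begin{cases}m^2+m&\text{if $m$ is odd,}\\ m^2+2&\text{if $m$ is even.}\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $m\ge2$ there are $n$, $r$ with $\lfloor n/r\rfloor=m$ and a primitive $r$-regular digraph on $n$ vertices with exponent at least $E(m)$. Moreover, there is an absolute constant $m_0$ such that every primitive $r$-regular digraph $G$ on $n$ vertices with $m=\lfloor n/r\rfloor\ge m_0$ satisfies $\exp(G)\le E(m)$.
\end{theorem}

Our smallest counterexample is $4$-regular and has $11$ vertices. For most pairs $(n,r)$ with $r$ small, however, the value $E(m)$ cannot be reached, and the second theorem gives the exact answer. Write $n=mr+c$ with $0\le c<r$. For $i\in\{1,2\}$, call the pair $(n,r)$ \emph{$i$-admissible} if there are positive integers $j$ and $k$ such that
\[
c=mk+ij\qquad\text{and}\qquad(j+k)^2\ge jr .
\]

\begin{theorem}\label{thm:exact}
Let $m=\lfloor n/r\rfloor\ge m_0$. If $r$ does not divide $n$, then the maximum exponent of a primitive $r$-regular digraph on $n$ vertices equals
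\begin{itemize}
\item $m^2+m$, if $m$ is odd and $(n,r)$ is $2$-admissible;
\item $m^2+2$, if the first case does not apply and $(n,r)$ is $1$-admissible;
\item $m^2+1$ otherwise.
\end{itemize}
If $r$ divides $n$, then every such digraph has exponent at most $m^2$.
\end{theorem}

An admissible pair satisfies $(j+k)^2\ge jr>j(mk+j)$. This gives $k>j(m-2)$, so $k\ge m-1$ and $r>m^2-m+1$. Conversely, $j=1$ and $k=m-1$ give a $1$-admissible pair with $r=m^2-m+2$. We obtain the following.

\begin{corollary}
Let $m=\lfloor n/r\rfloor\ge m_0$. Conjecture~\ref{con:GS} holds whenever $r\le m^2-m+1$, and this range is best possible.
\end{corollary}

We do not compute $m_0$, and we do not determine the maximum exponent when $m<m_0$ or when $r$ divides $n$.

Our proof builds on an idea of Grzesik, Jaworska and Kuc~\cite{gjk}, who, extending work of Grzesik and Volec~\cite{gv}, found the minimum outdegree forcing a long directed cycle of a prescribed length. They take the distance layers around a vertex that can be reached quickly from everywhere. An arc violating the layers yields two short closed walks through that vertex, and by the Frobenius Coin Problem these combine into the forbidden length. What remains is a cyclic structure, whose detours are then counted exactly.

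In our problem the missing length is about $m^2$, which is where the coin argument stops working, and violating arcs do occur. The argument still shows that a walk of length $m$ meets only boundedly many of them. Together with regularity, this is enough to recover the cyclic structure. Our counterexamples are in the spirit of the maneuvers of~\cite{gjk}, that is, local changes of a cyclic structure that create a new remainder of cycle lengths.

Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:constr} contains the constructions. The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Sections~\ref{sec:main} and~\ref{sec:special}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

Digraphs may have loops and pairs of opposite arcs, but no parallel arcs. An arc $yz$ has \emph{tail} $y$ and \emph{head} $z$. All walks and cycles are directed, and $\dist(u,v)$ is the length of a shortest walk from $u$ to $v$. We write $N^+(u)$ and $N^-(u)$ for the outneighborhood and the inneighborhood of $u$, and $N^t(u)$ for the set of ends of walks of length $t$ from $u$.

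It is well known that a strongly connected digraph is primitive if and only if the lengths of the closed walks through any one vertex have greatest common divisor $1$. In a primitive digraph, any two vertices are joined by walks of all lengths $\ell\ge\exp(G)$.

In an $r$-regular digraph we have $|N^t(u)|\ge r$ for $t\ge1$, and every set of vertices is entered and left by the same number of arcs. In particular, a connected regular digraph is strongly connected.

Given a function $\mu\colon V(G)\to\Z$, the \emph{drop} of an arc $yz$ is $\mu(y)+1-\mu(z)$. For a walk $P$ from $u$ to $v$,
\begin{equation}\label{eq:length}
\text{length of $P$}=\mu(v)-\mu(u)+\text{sum of the drops along $P$}.
\end{equation}
In an $r$-regular digraph on $n$ vertices, the drops of all arcs add up to $nr$.

\subsection{Frobenius Coin Problem}

Call an integer \emph{representable} by $p$ and $q$ if it equals $ap+bq$ for some nonnegative integers $a$ and $b$.

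\begin{prop}[Sylvester \cite{sylvester}]\label{prop:syl}
Let $p,q\ge2$ be coprime. Every integer that is at least $(p-1)(q-1)$ is representable by $p$ and $q$, while $(p-1)(q-1)-1$ is not.
\end{prop}

\subsection{Sumsets}

For more than two lengths we use Kneser's theorem. Let $tA$ denote the set of sums of $t$ not necessarily distinct elements of $A$.

\begin{prop}[Kneser \cite{kneser}]\label{prop:kneser}
Let $A\subseteq\Z_p$ be nonempty, let $t\ge1$, and let $H=\{x\in\Z_p:x+tA=tA\}$. Then $|tA|\ge t|A+H|-(t-1)|H|$.
\end{prop}

\begin{corollary}\label{cor:kneser}
Let $G$ be a digraph in which all distances are at most $D$. Let $\LL$ be a finite set of positive lengths of closed walks through a vertex $x$, with $\gcd\LL=1$. If $p\in\LL$ and the elements of $\LL$ have $a$ different remainders modulo $p$, then
\[\exp(G)\le2D+\lceil2p/a\rceil\max\LL .\]
\end{corollary}

\begin{proof}
Let $A\subseteq\Z_p$ be the set of remainders and let $t=\lceil2p/a\rceil$. Suppose that $tA\ne\Z_p$. Then $H$ is a proper subgroup. As $A$ contains $0$ and generates $\Z_p$, we have $|A+H|\ge2|H|$, so $|tA|\ge t|A+H|/2\ge p$, a contradiction. Hence $x$ lies on closed walks of all lengths at least $t\max\LL$. It remains to attach shortest walks to and from $x$.
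\end{proof}

\subsection{Distance layers}

Fix a \emph{root} $v$ in a strongly connected digraph. Its \emph{layers} are the nonempty sets $L_i=\{y:\dist(v,y)=i\}$. With respect to $\dist(v,\cdot)$, all drops are nonnegative. Arcs of drop $0$ are called \emph{forward}, and all other arcs \emph{backward}.

Part (a) below is essentially the diameter bound of Soares~\cite{soares}. Part (b) improves it when backward arcs are few.

\begin{lemma}\label{lem:layers}
Let $G$ be a strongly connected $r$-regular digraph on $n$ vertices, with layers $L_0,\dots,L_h$ and with $b$ backward arcs. Then:
\begin{itemize}
\item[(a)] $h<3\lfloor n/r\rfloor$;
\item[(b)] $\sum_{i=0}^h\max(r-|L_i|,0)\le3r+12b/r$, and hence $h\le n/r+2+12b/r^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a_i=|L_i|$ and $a_{-1}=a_{h+1}=0$. At most $a_{i-1}a_i$ arcs leave $L_0\cup\dots\cup L_{i-1}$, so at most this many enter it. Counting the arcs with tail in $L_i$ gives $ra_i\le a_{i-1}a_i+a_i^2+a_ia_{i+1}$. Thus
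\begin{equation}\label{eq:three}
a_{i-1}+a_i+a_{i+1}\ge r\qquad\text{for }0\le i\le h.
\end{equation}
Summing over the multiples $i$ of $3$ proves (a).

Let $b_j$ be the number of backward arcs with tail in $L_j$, so $b_j\ge a_j(r-a_{j+1})$. For $3\le i\le h$, let $j<i$ be the largest index with $a_j\ge r/3$. By~\eqref{eq:three}, it exists and $j\ge i-3$. If $j=i-1$, then $r-a_i\le3b_j/r$. Otherwise $a_{j+1}<r/3$, so $b_j\ge2r^2/9$ and $r-a_i\le9b_j/(2r)$. Each $j$ occurs at most once in the first case and at most twice in the second. The indices $i\le2$ contribute at most $3r$, and (b) follows.
\end{proof}

This yields a regular counterpart of the Dulmage--Mendelsohn bound.

\begin{lemma}\label{lem:girth}
If a primitive $r$-regular digraph $G$ on $n$ vertices has a cycle of length $g$, then $\exp(G)\le(g+15)(m+1)$, where $m=\lfloor n/r\rfloor$.
\end{lemma}

\begin{proof}
Let $v$ lie on the cycle. Consider the digraph on $V(G)\times\Z_g$ with an arc from $(y,i)$ to $(z,i+1)$ for every arc $yz$ of $G$ and every $i$. It is $r$-regular, and it is strongly connected because $G$ is primitive. For the root $(v,0)$, all drops are multiples of $g$ and they add up to $gnr$. So there are at most $nr$ backward arcs, and Lemma~\ref{lem:layers}(b) bounds all distances from the root by $(g+12)n/r+2$.

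By first going around the cycle, we can therefore reach every vertex of $G$ from $v$ by a walk of any length at least $(g+12)(m+1)+2$. Finally, every vertex reaches $v$ in fewer than $3m$ steps by Lemma~\ref{lem:layers}(a).
\end{proof}

\section{Constructions}\label{sec:constr}

Throughout this section, $n=mr+c$ with $m\ge2$ and $0<c<r$. We give one construction for each value in Theorem~\ref{thm:exact}. Degrees will be completed by means of the following fact.

\begin{obs}\label{obs:bip}
Let $A$ and $B$ be disjoint sets, and let $d\colon B\to\{0,\dots,|A|\}$ have sum $r|A|$. Then there is a simple bipartite graph between $A$ and $B$ in which every vertex of $A$ has degree $r$ and every $y\in B$ has degree $d(y)$.
\end{obs}

\begin{proof}
List $A$ in the same order $r$ times, and cut the list into consecutive pieces of lengths $d(y)$.
\end{proof}

\paragraph{Exponent $m^2+1$.}
This value is known to be attained~\cite{bf}; we include an example for completeness. Take sets $V_0,\dots,V_{m-1}$ of size $r$ and $V_m$ of size $c$. Add all arcs from $V_i$ to $V_{i+1}$ for $i<m$, all arcs from $V_m$ to $V_0$, and an $(r-c)$-regular bipartite graph directed from $V_{m-1}$ to $V_0$. The result is $r$-regular and connected, and it has cycles of lengths $m$ and $m+1$, so it is primitive.

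With $\mu=i$ on $V_i$, all drops lie in $\{0,m,m+1\}$, and every arc leaving $V_m$ has drop $m+1$. The number $m^2-(m+1)$ is not representable by $m$ and $m+1$. By~\eqref{eq:length}, no closed walk of length $m^2$ starts in $V_m$, so the exponent is at least $m^2+1$.

\paragraph{Exponent $m^2+2$.}
Let $c=mk+j$ with $j,k\ge1$, and assume that $s=j+k$ satisfies $s^2\ge jr$. Note that $s<r$. Take a set $U_0$ of size $r+s$ and sets $U_1,\dots,U_{m-1}$ of size $r+k$. Choose disjoint sets $Z,Z'\subseteq U_0$ of size $s$, and vertices $u\in U_{m-1}$ and $v\in U_1$. Add:
\begin{itemize}
\item any $jr$ arcs from $Z$ to $Z'$;
\item all arcs from $u$ to $U_0\setminus Z$, and all arcs from $U_0\setminus Z'$ to $v$;
\item an $r$-regular bipartite graph directed from $U_i$ to $U_{i+1}$, for $1\le i\le m-2$.
\end{itemize}
No degree exceeds $r$ so far, and the missing indegrees in $U_0$ add up to $r(r+k-1)$. By Observation~\ref{obs:bip}, they can be supplied by $r$ arcs from each vertex of $U_{m-1}\setminus\{u\}$. The missing outdegrees in $U_0$ are supplied in the same way by arcs to $U_1\setminus\{v\}$. We obtain an $r$-regular digraph on $n$ vertices.

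For $y\in U_0\setminus Z$ and $z\in U_0\setminus Z'$, the sets $N^{m-1}(y)$ and $N^-(z)$ lie in $U_{m-1}$, which has fewer than $2r$ vertices. So they intersect, and there is a walk of length $m$ from $y$ to $z$. Hence the digraph is connected. It has a closed walk of length $m$ through a vertex of $U_0\setminus(Z\cup Z')$, and one of length $m+1$ through an arc from $Z$ to $Z'$. Thus it is primitive.

Suppose that a walk from $u$ to $v$ has length $m^2+1$. The number of its steps from $Z$ to $Z'$ is congruent to $-1$ modulo $m$, so there are at least $m-1$ of them. At least $m+1$ steps precede the first one, at least $m$ steps separate consecutive ones, and at least $m+1$ steps follow the last one. The length is therefore at least
\[(m-1)+(m-2)m+2(m+1)=m^2+m+1,\]
a contradiction. So the exponent is at least $m^2+2$.

\paragraph{Exponent $m^2+m$.}
Let $m\ge3$ be odd, let $c=mk+2j$ with $j,k\ge1$, and assume again that $s=j+k$ satisfies $s^2\ge jr$. Take sets $V_0,\dots,V_{m+1}$ with
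\[|V_0|=|V_{m+1}|=s,\qquad|V_1|=|V_m|=r,\qquad|V_2|=\dots=|V_{m-1}|=r+k.\]
Add:
\begin{itemize}
\item any $jr$ arcs from $V_{m+1}$ to $V_0$;
\item all arcs from $V_0$ to $V_1$, and all arcs from $V_m$ to $V_{m+1}$;
\item an $(r-s)$-regular bipartite graph directed from $V_m$ to $V_1$;
\item an $r$-regular bipartite graph directed from $V_i$ to $V_{i+1}$, for $2\le i\le m-2$.
\end{itemize}
The missing outdegrees in $V_1\cup V_{m+1}$ add up to $r(r+k)$, and so do the missing indegrees in $V_0\cup V_m$. By Observation~\ref{obs:bip}, arcs to $V_2$ and arcs from $V_{m-1}$, respectively, complete the digraph to an $r$-regular one.

For $y\in V_1$ and $z\in V_m$, the sets $N^{m-2}(y)$ and $N^-(z)$ intersect in $V_{m-1}$, so there is a walk of length $m-1$ from $y$ to $z$. Hence the digraph is connected and has closed walks of the coprime lengths $m$ and $m+2$. Thus it is primitive.

With $\mu=i$ on $V_i$, all drops lie in $\{0,m,m+2\}$. Since $m^2-2$ is not representable by $m$ and $m+2$, no walk from $V_0$ to $V_{m+1}$ has length $m^2+m-1$. So the exponent is at least $m^2+m$.

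\medskip
The parameters in Table~\ref{tab:param} prove the first assertion of Theorem~\ref{thm:main}. For $m=2$, the first row gives $r=4$ and $n=11$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m$&$j$&$k$&$r$&$c$&Exponent at least\\ \hline
$m\ge2$&$1$&$m-1$&$m^2-m+2$&$m^2-m+1$&$m^2+2$\\ \hline
odd $m\ge3$&$1$&$m$&$(m+1)^2$&$m^2+2$&$m^2+m$\\ \hline
\end{tabular}
\caption{Counterexamples to Conjecture~\ref{con:GS}.}\label{tab:param}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For the rest of the paper, $G$ is a primitive $r$-regular digraph on $n$ vertices, $m=\lfloor n/r\rfloor$ is sufficiently large, and
\[\exp(G)>m^2.\]
All constants in the $O(\cdot)$ notation are absolute; in particular, they do not depend on $r$. Our assumptions are preserved when all arcs are reversed. By Lemmas~\ref{lem:layers} and~\ref{lem:girth}, all distances in $G$ are smaller than $3m$, and
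\begin{equation}\label{eq:girth}
\text{every closed walk of positive length has length at least $m-15$.}
\end{equation}

In Subsection~\ref{ss:approx} we show that $G$ winds around a circle of length $m+O(1)$. In Subsection~\ref{ss:exact} we show that one round can have only two lengths, and we encode this by a function with only two nonzero drops. Subsection~\ref{ss:frame} describes how to build walks in such a structure, and Subsection~\ref{ss:concl} finishes the count.

\subsection{Approximate structure}\label{ss:approx}

Let $w$ be a positive integer and let $\theta\colon V(G)\to\Z_w$. Suppose that every arc $yz$ is given an integer $\Delta(yz)\equiv\theta(z)-\theta(y)\pmod w$. The corresponding \emph{unrolling} of $G$, of \emph{period} $w$, is the infinite digraph whose vertices are the pairs $(y,s)$ with $s\in\Z$ and $s\equiv\theta(y)\pmod w$. It has an arc from $(y,s)$ to $(z,s+\Delta(yz))$ for every arc $yz$ of $G$.

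We call $(y,s)$ a \emph{lift} of $y$ and $\hgt(y,s)=s$ its \emph{height}. The map $\tau(y,s)=(y,s+w)$ is an automorphism. The \emph{gain} of a walk is the height of its end minus the height of its start.

\begin{lemma}\label{lem:unroll}
There are an absolute integer constant $C\ge1$ and an unrolling $\widetilde G$ of period $w=m+O(1)$ such that:
\begin{itemize}
\item[(H1)] the gain of every arc lies between $-C$ and $C$;
\item[(H2)] if $\hgt(z)\ge\hgt(y)+C$, then there is a walk from $y$ to $z$;
\item[(H3)] the gain of every walk of length $\ell\le2m$ lies between $\ell-C$ and $\ell+C$.
\end{itemize}
\end{lemma}

We prepare the proof with three claims. The first two adapt the layering argument of~\cite{gjk}.

\begin{claim}\label{clm:few}
For every vertex $v$, the closed walks through $v$ of length at most $10m$ have only $O(1)$ different lengths.
\end{claim}

\begin{proof}
Let $\LL$ be the set of these lengths, without $0$, and take $v$ as the root. The drop of an arc $yz$ is the difference between $\dist(v,y)+1+\dist(z,v)$ and $\dist(v,z)+\dist(z,v)$. Both numbers lie in $\LL\cup\{0\}$. So $\gcd\LL$ divides all drops, and by~\eqref{eq:length} it divides the length of every closed walk. Hence $\gcd\LL=1$.

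Let $p=\min\LL$, so $m-15\le p\le3m$. If $\LL$ has $a$ remainders modulo $p$, then Corollary~\ref{cor:kneser} gives $m^2<6m+(6m/a+1)\cdot10m$. Thus $a=O(1)$. Each remainder is shared by $O(1)$ elements of $\LL$.
\end{proof}

\begin{claim}\label{clm:layers}
For every root $v$, there are $O(r^2)$ backward arcs, and the layers $L_0,\dots,L_h$ satisfy $h=m+O(1)$ and $\sum_{i=0}^h\bigl||L_i|-r\bigr|=O(r)$.
\end{claim}

\begin{proof}
For a walk $y_0y_1\dots y_m$, put $s_i=\dist(v,y_0)+i-\dist(v,y_i)$. Adding $\dist(y_i,v)$ to both $\dist(v,y_0)+i$ and $\dist(v,y_i)$ shows that $s_i$ is the difference of the lengths of two closed walks through $v$, each at most $7m$. By Claim~\ref{clm:few}, the sequence $(s_i)$ takes $O(1)$ values. It is nondecreasing, and it increases at every backward arc. So every walk of length $m$ has $O(1)$ backward steps.

By regularity, each step of a uniformly random walk of length $m$ is a uniformly random arc. Hence the number of backward arcs is $O(nr/m)=O(r^2)$.

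Lemma~\ref{lem:layers}(b) now gives $\sum_i\max(r-|L_i|,0)=O(r)$ and $h\le m+O(1)$. By~\eqref{eq:girth}, the inneighbors of $v$ are at distance at least $m-16$ from $v$, so $h\ge m-16$. Therefore $\sum_i(|L_i|-r)=n-(h+1)r=O(r)$, and the claim follows.
\end{proof}

In particular, for $t\le m-16$ at least $tr-O(r)$ vertices are within distance $t$ from $v$. The same is true in the reversed digraph. Consequently:
\begin{itemize}
\item[$(\ast)$] if a set contains all but $O(r)$ vertices, then every vertex has a walk of length $O(1)$ to this set and a walk of length $O(1)$ from it.
\end{itemize}

\begin{claim}\label{clm:backbone}
There is a closed walk $Q$ of length $m+O(1)$ such that every vertex has a walk of length $O(1)$ to $Q$ and a walk of length $O(1)$ from $Q$.
\end{claim}

\begin{proof}
Fix a root. Call $y\in L_i$ \emph{typical} if it has at least $0.9r$ outneighbors in $L_{i+1}$ and at least $0.9r$ inneighbors in $L_{i-1}$. Call a layer \emph{good} if it has at most $1.1r$ vertices, at least $0.9r$ of which are typical. By Claim~\ref{clm:layers}, all but $O(r)$ vertices are typical, all but $O(1)$ layers are good, and every layer has $O(r)$ vertices. So the good layers form $O(1)$ \emph{runs}, that is, maximal intervals of consecutive good layers.

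Two subsets of a good layer, each of size at least $0.9r$, intersect. Hence, if $y\in L_i$ and $z\in L_j$ are typical vertices in the same run and $j\ge i+2$, we can move forward from $y$ through typical vertices up to $L_{j-2}$, and then reach $z$ in two steps. Call the resulting path a \emph{segment}. All its vertices are typical, except possibly the last but one.

For every run $I$, fix a typical vertex $z_I$ in its last layer. Let $T$ be the set of typical vertices in good layers, omitting the last two layers of each run. By $(\ast)$, there is a walk of length $O(1)$ from $z_I$ to $T$. It ends in some run $I'$, and we continue it by a segment to $z_{I'}$.

A cycle of the map $I\mapsto I'$ gives a closed walk $Q$ consisting of segments in distinct runs and $O(1)$ further arcs. Its length is at most $h+O(1)$, and at least $m-15$ by~\eqref{eq:girth}. Thus its segments meet all but $O(1)$ layers. If a segment meets all of $L_{i-2},\dots,L_{i+4}$, then every typical vertex of $L_i$ has walks of length $2$ from and to this segment. This covers all but $O(r)$ vertices, and $(\ast)$ completes the proof.
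\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unroll}]
Let $w$ be the length of $Q$, and let $q_i$, $i\in\Z_w$, be its consecutive vertices. Suppose that $i\ne j$ and $\dist(q_i,q_j)=O(1)$. Going from $q_i$ to $q_j$ by a shortest walk and returning along $Q$ gives a closed walk. By~\eqref{eq:girth}, the skipped part of $Q$ has length $O(1)$. Hence
\begin{equation}\label{eq:chord}
\dist(q_i,q_j)=O(1)\quad\text{implies}\quad j\equiv i+O(1)\pmod w.
\end{equation}

For every vertex $y$, choose $\theta(y)$ with $\dist(q_{\theta(y)},y)=O(1)$. For an arc $yz$, take $j$ with $\dist(z,q_j)=O(1)$. By~\eqref{eq:chord}, both $\theta(y)$ and $\theta(z)$ are congruent to $j+O(1)$. So we can choose $\Delta(yz)=O(1)$. This defines $\widetilde G$ and gives (H1).

By~\eqref{eq:chord} we can write $\theta(q_i)\equiv i+\varepsilon_i$ with $\varepsilon_i=O(1)$. The numbers $\Delta(q_iq_{i+1})$ and $1+\varepsilon_{i+1}-\varepsilon_i$ are bounded and congruent modulo $w$, so they are equal. Thus $t$ steps along $Q$ have gain $t+O(1)$, for every $t$.

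Consider lifts of $y$ and $z$, the second higher by $s$, where $s$ exceeds a large constant. Go from $y$ to some $q_i$ in $O(1)$ steps; then $i\equiv\theta(y)+O(1)$. Follow $Q$ for $s+O(1)$ steps to $q_{\theta(z)}$, and go to $z$ in $O(1)$ steps. The gain of this walk is $s+O(1)$ and is congruent to $s$ modulo $w$, so it equals $s$. This proves (H2), with a walk of length $s+O(1)$.

Finally, let $y_0\dots y_\ell$ be a walk in $\widetilde G$ with $\ell\le2m$, and put $e_i=i-\hgt(y_i)+\hgt(y_0)$. By the previous paragraph, $y_0\dots y_i$ can be extended by at most $w+O(1)$ steps to a vertex $\tau^ty_0$, so that the total length is $e_i+tw+O(1)$. This projects to a closed walk of length at most $10m$. By Claim~\ref{clm:few}, the numbers $e_i$ have at most $K=O(1)$ remainders modulo $w$.

We have $e_0=0$ and $|e_{i+1}-e_i|\le K'=O(1)$. If $|e_\ell|>KK'$, then the sequence takes at least $K+1$ values between $-KK'$ and $KK'$. These are distinct modulo $w$, a contradiction. This proves (H3).
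\end{proof}

\subsection{Exact structure}\label{ss:exact}

\begin{lemma}\label{lem:structure}
There are coprime integers $p<q$, both equal to $m+O(1)$, and a function $\mu\colon V(G)\to\Z$ such that:
\begin{itemize}
\item every drop lies in $\{0,p,q\}$, and both $p$ and $q$ occur;
\item every walk of length at most $0.9m$ has at most one step of nonzero drop.
\end{itemize}
\end{lemma}

We work in $\widetilde G$. Cutting a walk of length $\ell>2m$ into pieces of lengths between $m$ and $2m$, we see from (H3) that its gain is at least $0.9\ell$. So the walks between two given vertices have bounded length, and every walk of gain $w$ has length $w+O(1)$. By (H1) and (H2), every interval of $C+1$ consecutive integers contains the height of a vertex.

Call a vertex $x$ a \emph{hub} if every walk from a vertex of height at most $\hgt(x)-3C$ to a vertex of height at least $\hgt(x)+3C$ can be replaced by a walk through $x$ with the same ends and the same length.

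\begin{claim}
There is a hub.
\end{claim}

\begin{proof}
Suppose not. Let $J$ be a large constant, and choose vertices $x_0,\dots,x_J$ such that each is higher than the previous one by between $7C$ and $8C$. For $1\le i\le J$, take a walk showing that $x_i$ is not a hub. By (H1), it has a part from a vertex $y_i$ to a vertex $z_i$, where $\hgt(x_i)-\hgt(y_i)$ and $\hgt(z_i)-\hgt(x_i)$ lie between $2C$ and $3C$. By (H2), there is also a walk from $y_i$ to $z_i$ through $x_i$, and its length must be different.

Use (H2) to fix walks from $x_0$ to $y_1$, from $z_i$ to $y_{i+1}$ for $i<J$, and from $z_J$ to $\tau x_0$. Join $y_i$ to $z_i$ by the longer of the two walks for $i\le t$ and by the shorter one for $i>t$. For $t=0,\dots,J$, this gives walks from $x_0$ to $\tau x_0$ of $J+1$ different lengths, all equal to $w+O(1)$. This contradicts Claim~\ref{clm:few}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
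Let $x$ be a hub. Then every $\tau^tx$ is a hub. Let $\LL$ be the set of lengths of walks from $x$ to $\tau x$; all its elements equal $m+O(1)$. For $t\ge1$, the set of lengths of walks from $x$ to $\tau^tx$ is $t\LL$.

By~\eqref{eq:girth} and the bounds on gains, every closed walk of positive length through the projection of $x$ lifts to such a walk. Hence $\gcd\LL=1$, and so $|\LL|\ge2$. If $|\LL|\ge3$, then Corollary~\ref{cor:kneser} gives $\exp(G)\le\frac23m^2+O(m)$, a contradiction. So $\LL=\{p,q\}$ with coprime $p<q$.

Put $\delta=q-p$. Any two walks in $\widetilde G$ with the same ends have lengths congruent modulo $\delta$, because (H2) extends both, in the same way, to walks between two translates of $x$.

Let $\Lambda_t(y)$ be the set of lengths of walks from $\tau^{-t}x$ to $y$. For large $t$, the hub property gives $\Lambda_{t+1}(y)=\LL+\Lambda_t(y)$. Therefore the numbers
\[\alpha(y)=\min\Lambda_t(y)-tp\qquad\text{and}\qquad\beta(y)=\max\Lambda_t(y)-tq\]
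do not depend on $t$ once it is large, and $\psi(y)=(\beta(y)-\alpha(y))/\delta$ is an integer. Since $\Lambda_t(\tau y)=\Lambda_{t+1}(y)$, applying $\tau$ increases $\alpha$, $\beta$ and $\psi$ by $p$, $q$ and $1$, respectively. For an arc $yz$ we have $\Lambda_t(y)+1\subseteq\Lambda_t(z)$, so
\begin{equation}\label{eq:slack}
\alpha(y)+1-\alpha(z)\qquad\text{and}\qquad\beta(z)-\beta(y)-1
\end{equation}
are nonnegative multiples of $\delta$. Their sum is $\delta(\psi(z)-\psi(y))$. In particular, $\psi$ never decreases along a walk.

Every vertex $y$ of $G$ has a unique lift $y^*$ with $\psi(y^*)=0$. Define $\mu(y)=\alpha(y^*)=\beta(y^*)$. By (H3) and (H2), a walk of length at most $0.9m$ from $y^*$ can be extended to $\tau y^*$, so $\psi$ increases along it by at most $1$.

Thus the lift of an arc $yz$ that starts at $y^*$ ends at $z^*$ or at $\tau z^*$. In the first case both numbers in~\eqref{eq:slack} vanish for the lifted arc, and the drop of $yz$ is $0$. In the second case one of them vanishes, and the drop is $p$ or $q$. So the steps of nonzero drop are exactly those that increase $\psi$, which gives the second property. Finally, both $p$ and $q$ occur as drops by~\eqref{eq:length}, since $G$ is primitive.
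\end{proof}

\subsection{Framework for building walks}\label{ss:frame}

From now on, drops refer to the function $\mu$ of Lemma~\ref{lem:structure}. Normalize it to have minimum $0$, and let $h$ now denote its maximum. We call $\mu(y)$ the \emph{level} of $y$, and we put $V_i=\mu^{-1}(i)$. Borrowing a term from~\cite{gjk}, we call an arc of drop $d\in\{p,q\}$ a \emph{detour}, or a \emph{$d$-detour}. A $d$-detour $ab$ \emph{spans} the $d$ levels $i$ with $\mu(b)\le i\le\mu(a)$. The whole setting is preserved if we reverse all arcs and replace $\mu$ by $h-\mu$.

\begin{obs}\label{obs:thick}
We have $|V_i|\ge r$ for $0<i<h$, and $q-1\le h\le m+1$.
\end{obs}

\begin{proof}
Let $t=\lfloor0.8m\rfloor$. A vertex $y\in V_0$ is the head of a detour, so walks of length at most $t$ from $y$ contain no detour. Hence $N^i(y)\subseteq V_i$ and $|V_i|\ge r$ for $1\le i\le t$. Symmetrically, $|V_i|\ge r$ for $h-t\le i\le h-1$. The two ranges overlap because $2tr>n$, which proves the first assertion. It gives $(h-1)r\le n<(m+1)r$. Finally, a $q$-detour spans $q$ levels.
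\end{proof}

Consequently, the tail of every detour has level at least $p-1$, and its head has level at most $h-p+1=O(1)$.

\begin{obs}\label{obs:span}
Exactly $r|V_i|$ detours span level $i$. The total number of detours is $rf$ for an integer $f$ with $r\le f\le1.1r$, and $|V_i|\le f$ for all $i$.
\end{obs}

\begin{proof}
The arcs from $V_{i-1}$ to $V_i$ are the arcs leaving $V_0\cup\dots\cup V_{i-1}$. They are as many as the arcs entering this set, which are the detours that span level $i$ and have their head below it. Adding the detours with head in $V_i$ gives the first assertion. Each of the $m+O(1)$ levels from $h-p+1$ to $p-1$ is spanned by all detours. So these levels have a common size $f\ge r$, and $(m+O(1))f\le n$.
\end{proof}

\begin{obs}\label{obs:link}
If $\mu(y)\le p-3$ and $\mu(z)\ge p-1$, then there is a walk from $y$ to $z$ without detours. In particular, such a walk leads from the head of any detour to the tail of any detour.
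\end{obs}

\begin{proof}
No detour starts at a level from $0$ to $p-3$, and none ends at a level from $p-1$ to $h$. So, without using detours, $y$ reaches at least $r$ vertices of $V_{p-2}$, and at least $r$ vertices of $V_{p-2}$ reach $z$. These two sets intersect, as $|V_{p-2}|\le1.1r$.
\end{proof}

Thus detours can be combined freely, except that the ends of a walk may dictate the drop of its first or last detour. Call a vertex $u$ \emph{$d$-forced} if, on every walk from $u$ that contains a detour, the first detour has drop $d$. Put $\sigma^+(u)=\mu(u)-d$ if $u$ is $d$-forced, and $\sigma^+(u)=\mu(u)$ if $u$ is not forced. Similarly, put $\sigma^-(v)=\mu(v)+d$ if the last detour always has drop $d$ on walks to $v$, and $\sigma^-(v)=\mu(v)$ otherwise.

\begin{obs}\label{obs:bound}
We have $\exp(G)\le(p-1)(q-1)+\max_v\sigma^-(v)-\min_u\sigma^+(u)$.
\end{obs}

\begin{proof}
Fix $u$, $v$ and $\ell\ge(p-1)(q-1)+\sigma^-(v)-\sigma^+(u)$. By Proposition~\ref{prop:syl}, the number $\ell-\sigma^-(v)+\sigma^+(u)$ is the sum of a sequence with entries $p$ and $q$. This sequence has at least two entries. Put the drop dictated by $u$, if any, at its beginning, and the drop dictated by $v$, if any, at its end. By Observation~\ref{obs:link}, some walk from $u$ to $v$ has exactly this sequence of nonzero drops. By~\eqref{eq:length}, its length is $\ell$.
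\end{proof}

\subsection{Conclusion}\label{ss:concl}

\begin{claim}\label{clm:pq}
We have $p=m$ and $q\in\{m+1,m+2\}$.
\end{claim}

\begin{proof}
By Observation~\ref{obs:link}, a forced vertex has level at least $p-2$. So $\sigma^+\ge-O(1)$, and symmetrically $\sigma^-\le m+O(1)$. Since $p$ and $q$ equal $m+O(1)$, Observation~\ref{obs:bound} gives
\[m^2<(p-1)(q-1)+m+O(1)=m^2+(p+q-2m-1)m+O(1).\]
Hence $p+q\ge2m+1$. As $p<q\le m+2$, it remains to exclude $q=m+2$ with $p=m\pm1$. In these cases, Observation~\ref{obs:thick} gives $h=m+1$ and $|V_0|+|V_{m+1}|<r$.

If $p=m+1$, then a vertex of $V_m$ has all its $r$ outneighbors in $V_0\cup V_{m+1}$, which is impossible. Let $p=m-1$. By Observation~\ref{obs:span}, at least $r|V_1|+r|V_m|-rf\ge0.9r^2$ detours span both levels $1$ and $m$. All of them are $q$-detours, so they lead from $V_{m+1}$ to $V_0$. But $|V_0||V_{m+1}|<r^2/4$, a contradiction.
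\end{proof}

Let $U_i$ be the set of vertices whose level is congruent to $i$ modulo $m$. Every arc other than a $q$-detour leads from some $U_i$ to $U_{i+1}$.

\begin{claim}\label{clm:ends}
For every $q$-detour $ab$ and all vertices $u$ and $v$,
\[\sigma^+(u)\ge\mu(a)-m-1\qquad\text{and}\qquad\sigma^-(v)\le\mu(b)+m+1.\]
\end{claim}

\begin{proof}
By symmetry it suffices to prove the first inequality. Recall that $m\le\mu(a)\le h\le m+1$, and that forced vertices have level at least $m-2$. If $u$ is $d$-forced, then every detour on a walk of length at most $4$ from $u$ has drop $d$, because it is the only detour on that walk.

\smallskip\noindent\textbf{Case 1: $u$ is not forced.}
Then $\sigma^+(u)=\mu(u)\ge0\ge\mu(a)-m-1$.

\smallskip\noindent\textbf{Case 2: $u$ is $p$-forced.}
We need $\mu(u)\ge\mu(a)-1$. Suppose that $\mu(u)\le\mu(a)-2$, so $\mu(u)\in\{m-2,m-1\}$. For $t\le4$ we have $N^t(u)\subseteq U_{\mu(u)+t}$, which gives $|U_0|\ge r$. The sets $U_1,\dots,U_{m-1}$ have size at least $r$ by Observation~\ref{obs:thick}. Hence every $U_i$ has fewer than $2r$ vertices.

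For $t=\mu(a)-1-\mu(u)\in\{1,2\}$, the sets $N^t(u)$ and $N^-(a)$ both lie in $U_{\mu(a)-1}$, so they intersect. We get a walk of length at most $4$ from $u$ that ends with $ab$, a contradiction.

\smallskip\noindent\textbf{Case 3: $u$ is $q$-forced.}
For $1\le t\le4$, all vertices of $N^t(u)$ have level congruent to $\mu(u)+t$ modulo $q$. Call a remainder modulo $q$ \emph{large} if at least $r$ vertices have a level with this remainder. At most $m$ remainders are large, and they include $1,\dots,h-1$ as well as $\mu(u)+1,\dots,\mu(u)+4$.

If $q=m+2$, then $h=m+1$, and all of $0,1,\dots,m$ are large, a contradiction. The same happens if $q=m+1$ and $\mu(u)<h$. So $q=m+1$ and $\mu(u)=h$, which gives $\sigma^+(u)=h-m-1\ge\mu(a)-m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion was proved in Section~\ref{sec:constr}. For the second we may assume that $\exp(G)>m^2$, so the results of this section apply. A $q$-detour $ab$ satisfies $\mu(a)-\mu(b)=q-1$. By Observation~\ref{obs:bound} and Claims~\ref{clm:pq} and~\ref{clm:ends},
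\begin{equation}\label{eq:final}
\exp(G)\le(m-1)(q-1)+2m+3-q=\begin{cases}m^2+2&\text{if }q=m+1,\\ m^2+m&\text{if }q=m+2.\end{cases}
\end{equation}
Since $p=m$ and $q$ are coprime, the second case is possible only for odd $m$.
\end{proof}

\section{Special cases}\label{sec:special}

It remains to decide for which $n$ and $r$ the two values in~\eqref{eq:final} occur. The lower bounds in Theorem~\ref{thm:exact} are given by Section~\ref{sec:constr}. The upper bounds follow from~\eqref{eq:final} and the next lemma, in which we keep the assumptions and notation of Section~\ref{sec:main}.

\begin{lemma}
The number $r$ does not divide $n$. If $q=m+2$, then $(n,r)$ is $2$-admissible. If $q=m+1$ and $\exp(G)=m^2+2$, then $(n,r)$ is $1$-admissible.
\end{lemma}

\begin{proof}
Write $n=mr+c$ and $f=r+k$, where $k\ge0$, and let $e\ge1$ be the number of $q$-detours. The drops add up to $nr$, so $nr=mrf+(q-m)e$. That is,
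\begin{equation}\label{eq:c}
c=mk+(q-m)e/r,
\end{equation}
and in particular $c>0$. In both remaining assertions it suffices to show that $j=e/r$ is an integer and that $e\le(j+k)^2$. Indeed, $k=0$ would then give $j\ge r$, which contradicts $c<r$.

\smallskip\noindent\textbf{Case $q=m+2$.}
Here $h=m+1$, and all $q$-detours lead from $V_{m+1}$ to $V_0$. A $p$-detour spans exactly one of the levels $0$ and $m$, while a $q$-detour spans both. By Observation~\ref{obs:span}, $|V_0|+|V_m|=r+k+j$. So $j$ is an integer, and $|V_0|\le j+k$ because $|V_m|\ge r$. Symmetrically, $|V_{m+1}|\le j+k$. Hence $e\le(j+k)^2$.

\smallskip\noindent\textbf{Case $q=m+1$ and $\exp(G)=m^2+2$.}
By~\eqref{eq:c}, $j$ is an integer. Since~\eqref{eq:final} holds with equality, every $q$-detour $ab$ satisfies
\[\min_u\sigma^+(u)=\mu(a)-m-1\qquad\text{and}\qquad\max_v\sigma^-(v)=\mu(b)+m+1.\]
In particular, all $q$-detours start at the same level $t$ and end at level $t-m$. Let $Z$ and $Z'$ be the sets of their tails and heads; both lie in $U_t$. A $p$-detour spans one level congruent to $t$ modulo $m$, and a $q$-detour spans two. So $|U_t|=r+k+j$ by Observation~\ref{obs:span}.

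Take $u$ with $\sigma^+(u)=t-m-1$. We check that $N^+(u)\subseteq U_t\setminus Z$, following the three cases in the proof of Claim~\ref{clm:ends}.
\begin{itemize}
\item If $u$ is not forced, then $\mu(u)=0$ and $t=m+1$, so $N^+(u)\subseteq V_1=V_{t-m}$.
\item If $u$ is $p$-forced, then $\mu(u)=t-1$ and $N^+(u)\subseteq U_t$. No walk of length $2$ from $u$ contains a $q$-detour, so $N^+(u)$ avoids $Z$.
\item If $u$ is $q$-forced, then $\mu(u)=h=t$. All arcs leaving $u$ are $q$-detours, so $N^+(u)\subseteq V_{t-m}$.
\end{itemize}
Hence $|Z|\le|U_t|-r=j+k$. Symmetrically, $|Z'|\le j+k$, and so $e\le|Z||Z'|\le(j+k)^2$.
\end{proof}

\section*{AI statement}

This paper, including its proofs, was produced by an AI model. No step relies on computer calculation.

\begin{thebibliography}{10}
\bibitem{agv} D.~S. Ananichev, V.~V. Gusev and M.~V. Volkov. Primitive digraphs with large exponents and slowly synchronizing automata. arXiv:1302.5793, 2013.
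\bibitem{bf} M.~I. Bueno and S. Furtado. On the exponent of $r$-regular primitive matrices. \emph{Electron. J. Linear Algebra}, 17:28--47, 2008.
\bibitem{dm} A.~L. Dulmage and N.~S. Mendelsohn. Gaps in the exponent set of primitive matrices. \emph{Illinois J. Math.}, 8:642--656, 1964.
\bibitem{gjk} A. Grzesik, J. Jaworska and P. Kuc. Minimum outdegree forcing directed cycles. arXiv:2611.22909, 2026.
\bibitem{gv} A. Grzesik and J. Volec. Degree conditions forcing directed cycles. arXiv:2102.12830, 2021.
\bibitem{kneser} M. Kneser. Absch\"atzung der asymptotischen Dichte von Summenmengen. \emph{Math. Z.}, 58:459--484, 1953.
\bibitem{shen} J. Shen. Exponents of $2$-regular digraphs. \emph{Discrete Math.}, 214:211--219, 2000.
\bibitem{soares} J. Soares. Maximum diameter of regular digraphs. \emph{J. Graph Theory}, 16:437--450, 1992.
\bibitem{sylvester} J.~J. Sylvester. Question 7382. \emph{Mathematical Questions from the Educational Times}, 41:21, 1884.
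\bibitem{wielandt} H. Wielandt. Unzerlegbare, nicht negative Matrizen. \emph{Math. Z.}, 52:642--648, 1950.
\end{thebibliography}

\end{document}
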